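# Exact optimal search strategies of run-and-tumble walks in a ball and on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A run-and-tumble walker searches for a small target of radius $a$ at the center of a specularly reflecting disk or ball of radius $b$. For exponential runs, we prove that the optimal mean run length is $2b/[\ln(6b/a)+o(1)]$ in 3D and $2b/[\ln(2\pi b/a)-\ln\ln(b/a)+o(1)]$ in 2D. We then minimize the search time over all run distributions, to two orders in $a/b$. The minimum is approached by nearly regular runs just shorter than the diameter. Regularly spaced targets, usually regarded as equivalent to the ball, obey a different law. For a spacing $b$ in dimension $d$, the optimal run length is of order $b^d/a^{d-1}$, and the best search time is smaller than the mean free time by a constant factor, which we determine.

## I. Introduction

A run-and-tumble walk (RTW) moves along straight runs at speed $v$ and draws a new direction after each run. It is a standard description of bacteria, of motor-driven cargo and of particles in scattering media. When the walker is looking for a target, one asks which statistics of the runs minimize the mean first-passage time.

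Rupprecht, Bénichou and Voituriez [1] studied this question for a target of radius $a$ at the center of a ball of radius $b$, following earlier work on lattice walks [2]. For exponential runs of mean duration $\tau$, they added a diffusive and a ballistic estimate and obtained $\tau_{\rm opt}\sim\gamma b/[v\ln(b/a)]$. With a specular wall, this uncontrolled approximation gave $\gamma=2$. Their simulations gave $1.95\pm0.02$ in 2D and $1.5\pm0.02$ in 3D, and they concluded that the approximation misses the prefactor. They compared Lévy and regular runs numerically, and proposed the ball as a model of regularly spaced targets.

Other studies have treated randomizing walls [3,4], velocity jump processes with anisotropic reorientations [5], and the density dependence of Lévy searches [6]. Lévy walks on tori have been compared with optimal strategies up to constant or logarithmic factors [7,8]. Small absorbers in an infinite scattering medium are a classical topic of neutron transport [9]. For periodic targets, the law of the free path is known [10–12], and Ref. [13] derived the limiting kinetics of exponential runs in 2D. To our knowledge, the optimum of Ref. [1] has not been determined exactly, nor has the sharp optimum over all run distributions in either geometry.

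In this paper we solve both problems for $a/b\to0$. Let $V$ be the volume per target and $\sigma$ the cross-section ($2a$ in 2D, $\pi a^2$ in 3D). Define

$$T_0=\frac{V}{\sigma v},\qquad L=\ln\frac ba,\qquad \kappa=\begin{cases}aL/\pi&\text{(2D)},\\ a/3&\text{(3D)}.\end{cases}$$

We write $T$ for the search time averaged over the starting point.

(i) For exponential runs in the specular ball, every minimizer $\tau_{\rm opt}$ satisfies

$$\frac{2b}{v\tau_{\rm opt}}=\begin{cases}\ln\dfrac{2\pi b}{aL}+O(L^{-1/2})&\text{(2D)},\\[2mm] \ln\dfrac{6b}{a}+O\big((a/b)^{1/4}\big)&\text{(3D)},\end{cases}\tag{1}$$

$$\frac{T(\tau_{\rm opt})}{T_0}=\begin{cases}1+\dfrac{aL^2}{2\pi b}\,[1+o(1)]&\text{(2D)},\\[2mm] 1+\dfrac{a}{6b}\Big(1+\ln\dfrac{6b}a\Big)+O\big((a/b)^{3/2}\big)&\text{(3D)}.\end{cases}\tag{2}$$

(ii) In the same geometry, the infimum over all run distributions $\nu$ is

$$\inf_\nu\frac{T}{T_0}=1+\frac{\kappa}{2b}\,[1+o(1)].\tag{3}$$

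(iii) For targets on any fixed lattice in dimension $d\ge2$,

$$\inf_\nu \frac T{T_0}\to c_d,\qquad \frac12\le c_d<1,\tag{4}$$

with $c_d$ given by Eq. (21). This limit is attained by regular runs whose duration is a fixed multiple of $T_0$.

All three statements are proved. The only specialized input is the free path law of Refs. [10–12], which is used for (iii).

## II. Exponentially distributed runs

We set $b=v=1$. Let $\Omega$ be the ball, $A$ the target and $D=\Omega\setminus A$. The walker starts uniformly in $D$ at the beginning of a run. Run durations $t$ are independent with law $\nu$ on $(0,\infty)$, and directions are independent and isotropic. A reflection does not end a run, and the target is detected on contact.

The letters $C,c$ denote positive constants independent of $a$. Secs. II A and II B first establish formulas for general $\nu$, which are also used in Secs. III–V.

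### A. Variational formula

Consider a run that starts at $x$ in a random direction. Let $X_t$ be its position and $\xi\le\infty$ the time at which it would first meet $A$. Define

$$K_tf(x)=\mathbb E[f(X_t);\,\xi>t],\qquad K=\int K_t\,\nu(dt),\qquad M=I-K.$$

Then $q=M1$ is the probability that one run finds the target. We write $M_t$ and $q_t$ for a run of fixed duration $t$, and $\langle f,g\rangle=\int_Dfg\,dx$.

The billiard flow is reversible and preserves the uniform measure. Hence $K_t$ is symmetric and

$$\langle f,M_tf\rangle=\int_Df^2q_t\,dx+\frac12\int_D\mathbb E\big[(f(X_t)-f(x))^2;\,\xi>t\big]dx\ \ge 0.\tag{5}$$

The mean number of runs from $x$, including the last, is $n=\sum_{k\ge0}K^k1$. Let $N$ be its average over $D$.

For $z<1$, put $n_z=(I-zK)^{-1}1$. The Cauchy–Schwarz inequality gives $\langle1,f\rangle^2\le\langle1,n_z\rangle\langle f,(I-zK)f\rangle$. Letting $z\to1$, we find for any $f$ with average $\mu$ that

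$$N\ge\frac{|D|\mu^2}{\langle f,Mf\rangle}.\tag{6}$$

This is the usual extremal principle for reversible chains [14].

If $f$ is radial and $\inf q>0$, so that $n$ is bounded, the error in Eq. (6) is given exactly by

$$\frac{|D|\mu^2}{N}=\langle f,Mf\rangle-\|Mf\|_*^2,\qquad \|u\|_*^2=\sup_\chi\frac{\langle u,\chi\rangle^2}{\langle\chi,M\chi\rangle}.\tag{7}$$

The supremum is over radial $\chi$ of zero average. To see this, write $f=\mu n/N+\chi_0$, where $\chi_0$ has zero average. Since $Mn=1$, we have $\langle\chi,Mn\rangle=0$ for all such $\chi$. Thus $\langle f,Mf\rangle=|D|\mu^2/N+\langle\chi_0,M\chi_0\rangle$, and the last term equals $\|Mf\|_*^2$.

We also need a Cauchy-type formula [15]. Reverse each successful run, and label it by its impact vector $y\in\mathbb R^{d-1}$ and by the time $s$ since it left the target. The uniform measure becomes $dy\,ds$, so that for radial $f$

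$$\langle f,q_t\rangle=\int_{|y|<a}dy\int_0^{t\wedge R_y}f(r_y(s))\,ds.\tag{8}$$

Here $t\wedge R=\min(t,R)$ and $r_y(s)$ is the radius at time $s$. The reflected trajectory returns to the target at time

$$R_y=2\sqrt{1-|y|^2}-2\sqrt{a^2-|y|^2}\in[2-3a,2].$$

### B. Diffusive and ballistic limits

Let $\varphi(r)$ be the probability that an infinite straight ray from radius $r\ge a$ meets $A$. With $\sin\alpha=a/r$, we have $\varphi=\alpha/\pi$ in 2D and $\varphi=(1-\cos\alpha)/2$ in 3D.

Let $\rho_y(s)\ge r_y(s)$ be the radius that the trajectory in Eq. (8) would have without the wall, and set

$$J(t)=\frac1\sigma\int_{|y|<a}dy\int_0^t\varphi(\rho_y(s))\,ds.$$

This function is increasing and concave. In 3D, Eq. (8) without the wall gives

$$J(\infty)=\frac1\sigma\int_{r>a}\varphi^2dx=a\int_1^\infty\big(r-\sqrt{r^2-1}\big)^2dr=\frac a3.$$

Since $\max(s,a)\le\rho_y(s)\le s+a$, we obtain for $t\ge a$

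$$J(t)=\frac a\pi\ln\frac ta+O(a)\quad\text{(2D)},\qquad J(t)=\frac a3+O(a^2/t)\quad\text{(3D)}.\tag{9}$$

Our lower bounds rest on a geometric inequality, proved in App. A. For every $\nu$,

$$M\varphi\le q.\tag{10}$$

It states that a finite run followed by an infinite ray is at least as likely to find the target as the ray alone.

Take $f=1-\varphi$, whose average is $1-O(a^{d-1})$. By Eq. (10), $Mf\ge0$, and therefore $\langle f,Mf\rangle\le\langle1,Mf\rangle=\langle f,q\rangle$. By Eq. (8), $\langle f,q_t\rangle\le\sigma[t\wedge2-J(t\wedge2)]$. Equation (6) then gives, with $C$ independent of $\nu$,

$$N\ge\frac{T_0\,(1-Ca^{d-1})}{\mathbb E[t\wedge2-J(t\wedge2)]}.\tag{11}$$

We now specialize to exponential runs of rate $\lambda=1/\tau$. The mean time spent in one run from $x$ is $\mathbb E[t\wedge\xi]=K1(x)/\lambda$, so that $T=(N-1)/\lambda$.

The denominator of Eq. (11) equals $[1-e^{-2\lambda}-j(\lambda)]/\lambda$, where

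$$j(\lambda)=\lambda\,\mathbb E J(t\wedge2)=\int_0^{2\lambda}e^{-u}J'(u/\lambda)\,du.$$

Using $1/\lambda\le2/(1-e^{-2\lambda})$, we find that the relative excess $E=T/T_0-1$ obeys

$$E(\lambda)\ge e^{-2\lambda}+j(\lambda)-Ca^{d-1}\qquad\text{for all }\lambda>0.\tag{12}$$

Because $J'$ decreases, $j$ increases. By Eq. (9), $j(L)=L\kappa[1+o(1)]$. We draw two conclusions.

- On the diffusive side $\lambda\ge L$, the excess is at least $L\kappa[1-o(1)]$.
- On the ballistic side $\lambda\le0.4L$, it is at least $a^{0.8}-Ca$, which is much larger than $L\kappa$.

We show next that $E$ reaches $\frac12L\kappa[1+o(1)]$ in the window $0.4L\le\lambda\le L$. All minimizers therefore lie in this window, and at least one exists by continuity.

### C. Uniform expansion

We apply Eq. (7) to $f=1-q=K1$, for which $Mf=Kq$. With $\bar q=O(a^{d-1})$ the average of $q$, this gives the exact relation

$$\frac{|D|(1-\bar q)^2}{N}=\langle1,q\rangle-\langle q,q\rangle-\mathcal R,\qquad \mathcal R=\langle q,Kq\rangle+\|Kq\|_*^2.\tag{13}$$

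The estimates below are uniform in the window, where $e^{-2\lambda}\le a^{0.8}$.

First, Eq. (8) gives $\lambda\langle1,q\rangle/\sigma=1-e^{-2\lambda}+O(a^{3/2})$.

Second, reflections conserve the impact parameter. A run can therefore succeed only if it is aimed at the target, with $\xi=r+O(a)$, or lies in the opposite cone, with $\xi=2-r+O(a)$. Hence

$$q(r)=\varphi(r)\big(e^{-\lambda r}+e^{-\lambda(2-r)}\big)[1+O(\lambda a)].\tag{14}$$

The square of the sum of exponentials is $e^{-2\lambda r}+O(e^{-2\lambda})$. In 3D, $\int_D\varphi^2e^{-2\lambda r}dx=\sigma a/3+O(\lambda La^4)$. In 2D, we write $\varphi^2=(a/\pi r)^2+O(a^4/r^4)$. The first term gives an exponential integral, and the second contributes $a^2[\text{const}+O(\lambda a)]$. With a numerical constant $c_0$ whose value is not needed,

$$\frac{\lambda\langle q,q\rangle}\sigma=O(a^{3/2})+\begin{cases}(\lambda a/\pi)(L-\ln\lambda+c_0)&\text{(2D)},\\ \lambda a/3&\text{(3D)}.\end{cases}\tag{15}$$

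Third, App. B proves that

$$0\le\mathcal R\le Ca^2\ln L\quad\text{(2D)},\qquad 0\le\mathcal R\le Ca^4L^2\quad\text{(3D)}.\tag{16}$$

It also proves that, in 2D, $\mathcal R$ is Lipschitz in $\lambda$ with constant $Ca^2(\ln L)/L$.

Inserting these estimates in Eq. (13) and in $T=(N-1)/\lambda$, we obtain

$$E(\lambda)=e^{-2\lambda}+\begin{cases}(a/\pi)\,[\lambda L+h(\lambda)]+O(a)&\text{(2D)},\\ \lambda a/3+O(a^{3/2})&\text{(3D)}.\end{cases}\tag{17}$$

Here $h=\lambda[c_0-\ln\lambda+\pi\mathcal R/(2a^2)]$. This function is $O(L\ln L)$ and has Lipschitz constant $C\ln L$.

### D. Optimal reorientation time

Define $\lambda_0$ by $e^{-2\lambda_0}=\kappa/2$. For small $a$ it lies in the window, and Eq. (17) gives

$$E(\lambda_0+x)-E(\lambda_0)=\frac\kappa2\big(e^{-2x}-1+2x\big)+\begin{cases}O(a|x|\ln L+a)&\text{(2D)},\\ O(a^{3/2})&\text{(3D)}.\end{cases}$$

At a minimizer the left side is nonpositive, whereas $e^{-2x}-1+2x\ge c\min(x^2,|x|)$. Thus $x=O(L^{-1/2})$ in 2D and $x=O(a^{1/4})$ in 3D. This proves Eq. (1), and substitution in Eq. (17) proves Eq. (2).

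### E. Discussion

Equation (17) contains two costs. The term $e^{-2\lambda}$ arises from runs longer than a diameter, which sweep the center a second time. The term $\lambda\kappa$ arises from the overlap of the tubes swept before and after a tumble, so that each tumble wastes a length $\kappa$. In 3D, this overlap corresponds to the first correction for a small black sphere in an infinite medium [9].

The exact prefactor is $\gamma=2$ in both dimensions, and it is approached slowly. In 3D, Eq. (1) gives the effective value $2L/(L+\ln6)$, which is only $1.5$ at $b/a=216$. In 2D, the correction $\ln(2\pi/L)$ happens to vanish near $L=6$. This offers an explanation for the two different fits in Ref. [1].

That work also fitted the ratio of the minimal time to $2(b/v)(b/a)^{d-1}$, finding $0.825$ in 2D and $0.64$ in 3D. The exact limits are $\pi/4$ and $2/3$.

Finally, the diffusive term in the approximation of Ref. [1] amounts to a cost per tumble of $2aL/\pi$ in 2D and $\pi a/4$ in 3D. It yields the leading logarithm of Eq. (1), but not the additive constants.

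## III. Lévy walks

We now bound the search time for an arbitrary run distribution. The law may depend on $a$ and may have infinite mean, so that Lévy walks of every index and scale are included.

The search lasts at least as long as its unsuccessful runs, and the number of runs is a stopping time. Wald's identity, applied to the truncated durations $t\wedge2$, gives

$$T\ge N\,\mathbb E[t\wedge2]-2.$$

By concavity, $J(t\wedge2)\ge(t\wedge2)J(2)/2$. The factor $\mathbb E[t\wedge2]$ then cancels in Eq. (11), and we find

$$\frac T{T_0}\ge1+\frac{J(2)}2-Ca^{d-1}=\begin{cases}1+aL/(2\pi)-O(a)&\text{(2D)},\\ 1+a/6-O(a^2)&\text{(3D)},\end{cases}\tag{18}$$

uniformly in $\nu$. This is the lower bound in Eq. (3). In particular, no Lévy walk improves on the best exponential walk at leading order.

## IV. Regular walks

The bound (18) is sharp. Fix $\delta\in(0,1/2)$ and take $t$ uniform on $[2-2\delta,2-\delta]$, with mean $\bar t=2-3\delta/2$.

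For small $a$, every run is shorter than $R_y$, so Eq. (8) gives $\langle1,q\rangle=\sigma\bar t$. Everywhere $\varphi\le q\le2\varphi$. For $r<\delta/2$ we have $q=\varphi$, because the run ends before it can return from the wall to the target. Hence $\langle q,q\rangle=\sigma\kappa[1+o(1)]$.

App. B shows that $\mathcal R=o(\sigma\kappa)$ for this law. Equation (13) and Wald's inequality $T\le\bar tN$ then give

$$\frac T{T_0}\le1+\frac{\kappa}{2-3\delta/2}\,[1+o(1)].\tag{19}$$

Letting $a\to0$ and then $\delta\to0$ completes the proof of Eq. (3).

These nearly regular walks pay one overlap $\kappa$ per diameter traveled and never sweep the center twice in one run. An exponential walk can suppress long runs only by tumbling about $L$ times per diameter. Its excess over $T_0$ is accordingly larger by a factor asymptotic to $\ln(b/a)$.

## V. Periodic geometry

We now center the targets on a fixed lattice of covolume $V$ in dimension $d\ge2$, and take $\Omega$ to be the corresponding torus. The cross-section $\sigma$ is the volume of a $(d-1)$-dimensional ball of radius $a$. By unfolding, this setting includes a cubic box with specular walls and a central target. The operators of Sec. II A are defined as before, and

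$$T=\frac{\langle n,w\rangle}{|D|},\qquad w(x)=\mathbb E[t\wedge\xi].$$

We use the following published results. For almost every $x$, the probability $S_{a,x}(u)=\mathbb P(\xi>uT_0)$ converges as $a\to0$ to a continuous survival function $S(u)$, which is independent of $x$ and of the lattice [11, Theorem 1.1]. Moreover [12],

$$-S'(u)=1-\frac u{\zeta(d)}+O(u^2)\quad(u\to0),\qquad S(u)\sim\frac{C_d}u\quad(u\to\infty),\tag{20}$$

where $\zeta$ is the Riemann zeta function and $C_d>0$. In 2D, $S(u)=1-u+3u^2/\pi^2$ for $u\le1$ [10].

Put $F=1-S$ and $\mathcal I(s)=\int_0^sS(u)\,du$, and define

$$c_d=\min_{s>0}\frac{\mathcal I(s)}{F(s)}.\tag{21}$$

By Eq. (20), the ratio is $1-\frac12[1-1/\zeta(d)]s+O(s^2)$ near zero and diverges at infinity. The minimum is therefore attained at some $s_*\in(0,\infty)$, and $c_d<1$.

The volume swept by a run gives $F(u)\le u$. It follows that $\mathcal I\ge F-F^2/2$, and hence $c_d\ge1/2$. In 2D, the choice $s=1$ gives

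$$c_2\le\frac{\pi^2+2}{2\pi^2-6}<0.864.$$

The ratio in Eq. (21) is familiar from the optimality of deterministic restart [16]. A tumble is not a restart, however, since the walker keeps its position. The bounds below justify the reduction, including for laws with arbitrarily short runs. We write $s=t/T_0$.

### A. Lower bound for all run distributions

Fix $\varepsilon>0$ and $U<\infty$. The functions $S_{a,x}$ are monotone and their limit is continuous, so they converge uniformly in $u$ for almost every $x$. Let $G$ be the set of $x$ for which $S_{a,x}\ge(1-\varepsilon)S$ on $[0,U]$. It omits at most a fraction $\beta$ of $D$, where $0<\beta\to0$ and $\beta$ does not depend on $\nu$. On $G$,

$$w\ge(1-\varepsilon)T_0\,\mathbb E\,\mathcal I(s\wedge U).$$

Let $F_a$ be the average of $1-S_{a,x}$ over $D$. It converges uniformly to $F$ and satisfies $F_a(u)\le uV/|D|$. Since $F(u)\sim u$ at zero, we have $F_a\le(1+\varepsilon)F$ on $(0,\infty)$ for small $a$. Hence $\bar q\le(1+\varepsilon)\mathbb EF(s)$.

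It remains to show that enough runs start in $G$. Choose $z=1-\sqrt\beta\,\bar q$. Pointwise, $n_z\le n$ and $n_z\le1/(1-z)$. The inequality preceding Eq. (6), with $f=1$, shows that the average of $n_z$ is at least $1/(1-z+\bar q)$. Therefore

$$\frac1{|D|}\int_Gn\,dx\ge\frac1{1-z+\bar q}-\frac\beta{1-z}\ge\frac{1-2\sqrt\beta}{\bar q}.$$

Combining the three estimates, we obtain for small $a$ and simultaneously for all $\nu$

$$\frac T{T_0}\ge(1-3\varepsilon)\,\frac{\mathbb E\,\mathcal I(s\wedge U)}{\mathbb EF(s)}.\tag{22}$$

If $U$ is so large that $\mathcal I(U)\ge1$, then $\mathcal I(s\wedge U)\ge c_dF(s)$ for every $s$. This proves the lower bound in Eq. (4).

### B. Runs on the scale of the mean free time

Fix a law of $s$ with finite mean. In this subsection, norms and inner products use the normalized measure on the torus. By dominated convergence, $q\to p=\mathbb EF(s)>0$ and $w/T_0\to\mathbb E\,\mathcal I(s)$ in mean square.

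We claim that $\|K\|\le1-c$. Let $P$ be the one-run operator without a target. Its Fourier multipliers are $\mathbb E\cos(sT_0\,k\cdot\theta)$, where $\theta$ is the direction of the run. They tend to zero uniformly over the nonzero dual lattice vectors $k$. The norm $\eta$ of $P$ on functions of zero average therefore tends to zero.

Let $f\ge0$ have unit norm, and let $g$ be its part of zero average. Then

$$\langle f,Kf\rangle\le\langle f,Pf\rangle\le1-(1-\eta)\|g\|^2,\qquad \langle f,Kf\rangle\le1-\bar q+3\|g\|.$$

The first bound proves the claim when $\|g\|\ge p/6$, and the second proves it otherwise. Nonnegative $f$ suffice because $K$ is symmetric and preserves positivity.

It follows that $n-1/p=M^{-1}(1-q/p)\to0$ in mean square, and so

$$\frac T{T_0}\to\frac{\mathbb E\,\mathcal I(s)}{\mathbb EF(s)}.\tag{23}$$

For exponential runs in 2D, this limit is implicit in the renewal equation of Ref. [13]. Choosing $s=s_*$ in Eq. (23) completes the proof of Eq. (4).

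### C. Discussion

Let $U\to\infty$ in Eq. (22). A fixed law of $s$ is then asymptotically optimal if and only if it is carried by the minimizers in Eq. (21). No exponential or Lévy law has this property.

For exponential runs with $\tau=\vartheta T_0$, Eqs. (20) and (23) give the limit $1-[1-1/\zeta(d)]\vartheta+O(\vartheta^2)$, which is below one for small $\vartheta$. On the other hand, Eq. (22) gives $\liminf T/T_0\ge1$ if $\tau/T_0\to0$, and $T/T_0\to\infty$ if $\tau/T_0\to\infty$. Every asymptotically optimal $\tau$ therefore lies between two constant multiples of $T_0$. For a lattice spacing $b$,

$$\tau_{\rm opt}\asymp\frac bv\Big(\frac ba\Big)^{d-1}.$$

The choice $b/[v\ln(b/a)]$ is thus suboptimal on a lattice by a constant factor in the search time. The two geometries differ because the spherical wall sends every trajectory that leaves the target straight back to it. On a lattice, a long run instead covers the unit cell more evenly than independent short runs do.

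## VI. Extensions and conclusion

We have determined the optimal exponential RTW in the specular disk and ball, including the additive constant that controls its slow convergence. We have also found the minimal search time over all run distributions, both in the ball and on lattices. The optimal run length is close to a diameter in the ball and of the order of the mean free path on a lattice. The logarithmic law of Ref. [1] thus depends on both the exponential distribution and the focusing wall.

Our results for the ball are restricted to $d=2,3$ and to specular reflection. The scattering and stubborn walls of Ref. [1] do not preserve the uniform measure and are not covered. In Sec. IV we used a small spread of run durations to control mixing, and we have not proved that exactly constant durations attain Eq. (3).

## Appendix A: The geometric inequality

It suffices to prove Eq. (10) for a fixed duration $t$. It then reads

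$$\varphi(r)\le\mathbb E\big[1_{\xi\le t}+\varphi(X_t)1_{\xi>t}\big].\tag{A1}$$

Reflection can only decrease the radius at a given time, and it preserves every direct hit. Since $\varphi$ decreases and is less than one, the wall can only increase the right side. We may therefore remove the wall and rescale to $a=1$.

If $t\ge\sqrt{r^2-1}$, every run aimed at the target reaches it, and Eq. (A1) is immediate.

If $t<\sqrt{r^2-1}$, every run that meets the target ends inside it. Extend $\varphi$ by the value one in $A$. The right side of Eq. (A1) is then the mean of $\varphi$ over the sphere of radius $t$ centered at the starting point. All points on or inside this sphere are at a distance from the origin greater than

$$r_-=r-\sqrt{r^2-1}=\tan(\alpha/2).$$

Let $g(\rho)=-\ln\rho$ in 2D and $g(\rho)=1/\rho$ in 3D. Outside $A$, $\varphi$ is an increasing convex function of $g$, namely $\arcsin(e^g)/\pi$ or $(1-\sqrt{1-g^2})/2$. Let $H$ be its tangent, as a function of $g$, at the point $g(r)$. Then $H$ is harmonic away from the origin, decreases with $\rho$, and satisfies $H\le\varphi$ outside $A$.

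In 3D,

$$H(r_-)=\frac{1-\cos\alpha}2+\frac{\tan\alpha}2\Big(\frac{1+\cos\alpha}{\sin\alpha}-\sin\alpha\Big)=1.$$

In 2D, the inequality $-\ln(1-x)\le x/\sqrt{1-x}$ gives

$$\pi H(r_-)=\alpha-\tan\alpha\,\ln(1-\cos\alpha)\le\frac\pi2+\sqrt{1+\cos\alpha}<\pi.$$

In both cases $H$ lies below the extended $\varphi$ on the whole sphere. The mean of $H$ over the sphere is $H(r)=\varphi(r)$, which proves Eq. (A1).

## Appendix B: Estimates of the remainder

### 1. The dual norm

Let $\chi$ be radial with zero average, and extend it by zero in $A$. For the flow that ignores the target, put

$$\mathcal E_t=\frac12\int_\Omega\mathbb E\big[(\chi(X_t)-\chi(x))^2\big]dx.$$

On runs that meet $A$, we bound the square by $2\chi(X_t)^2+2\chi(x)^2$. Reversibility and Eq. (5) then give $\mathcal E_t\le2\langle\chi,M_t\chi\rangle$.

For a suitable integer $m\ge2$ and $\ell=1/m$, we have

$$\frac1\ell\int_0^{4\ell}\mathcal E_t\,dt\le C\langle\chi,M\chi\rangle.\tag{B1}$$

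- For exponential runs in the window, take $m=\lceil\lambda\rceil$. The density of $t$ is at least $c/\ell$ on $(0,4\ell)$.
- For the law of Sec. IV, take $m=\lceil8/\delta\rceil$. Invariance of the measure gives $\mathcal E_{|t-t'|}\le2\mathcal E_t+2\mathcal E_{t'}$. For two independent durations, $|t-t'|$ has density at least $1/\delta$ on $(0,\delta/2)$. Here and below, constants for this law may depend on $\delta$.

Keeping only unreflected runs, the left side of Eq. (B1) is at least

$$c\,\ell^{-d}\iint_{|x-x'|\le4\ell}(\chi(x)-\chi(x'))^2\,dx\,dx'.$$

Divide $\Omega$ into shells $\Sigma_i=\{(i-1)\ell\le r<i\ell\}$, of volume comparable to $i^{d-1}\ell^d$, and let $B_i=\Sigma_i\cup\Sigma_{i+1}$. For $x,x'\in B_i$, a fraction at least $c\,i^{1-d}$ of the sphere of radius $|x'|$ lies within $4\ell$ of $x$. Since $\chi$ is radial, the preceding expression is at least

$$c\sum_i|B_i|^{-1}\iint_{B_i\times B_i}(\chi(x)-\chi(x'))^2\,dx\,dx'.$$

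With $\chi_i$ the average on $\Sigma_i$, we deduce

$$\sum_i\int_{\Sigma_i}(\chi-\chi_i)^2dx+\sum_i|\Sigma_i|(\chi_{i+1}-\chi_i)^2\le C\langle\chi,M\chi\rangle.$$

The $\chi_i$ have zero weighted mean. By Cauchy–Schwarz, $\max_i\chi_i^2\le C\Lambda\langle\chi,M\chi\rangle$, where $\Lambda=\sum_i1/|\Sigma_i|$. Splitting $\chi$ into its shell averages and the remainder gives

$$\|u\|_*^2\le C\big(\|u\|_2^2+\Lambda\|u\|_1^2\big),\qquad \Lambda\le\begin{cases}Cm^2\ln m&\text{(2D)},\\ Cm^3&\text{(3D)}.\end{cases}\tag{B2}$$

### 2. The function $Kq$

Consider exponential runs with $1\le\lambda\le L$, and put $u=Kq$. Equation (14) holds in this range and gives $q\le Ca^{d-1}\psi(r)$, with $\psi(r)=e^{-\lambda r}/r^{d-1}$.

A run that makes an angle $\omega$ with the radius has impact parameter $y=r\sin\omega$. If $y\le1/2$, each full chord has length at least $\sqrt3$. Summing over chords,

$$\int_0^\infty\lambda e^{-\lambda t}\psi(|X_t|)\,dt\le C\lambda\int_{\mathbb R}\psi\big(\sqrt{y^2+z^2}\big)\,dz.$$

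If $y>1/2$, the left side is at most $\psi(1/2)$.

In 3D, the last integral is at most $\pi/y$, and $1/\sin\omega$ has finite mean. In 2D, it is a decreasing, integrable function of $\lambda y$ with a logarithmic singularity at zero. Averaging over $\omega$ therefore gives

$$u\le C\lambda a\ln\Big(1+\frac1{\lambda r}\Big)\quad\text{(2D)},\qquad u\le\frac{C\lambda a^2}r\quad\text{(3D)}.$$

We also have $\|u\|_1\le\|q\|_1\le\sigma/\lambda$. Integration yields

$$\begin{aligned}&\langle q,u\rangle\le Ca^2,&&\|u\|_2^2\le Ca^2\ln(2\lambda)&&\text{(2D)},\\ &\langle q,u\rangle\le Ca^4\lambda L,&&\|u\|_2^2\le Ca^4\lambda^2&&\text{(3D)}.\end{aligned}\tag{B3}$$

Equations (B2) and (B3) prove Eq. (16).

The density of the law in Sec. IV is at most $Ce^{-t}$. Its functions $q$ and $Kq$ are thus bounded by constant multiples of those for $\lambda=1$, while $m$ is fixed. Hence $\mathcal R=O(a^2)$ in 2D and $\mathcal R=O(a^4L)$ in 3D. Both are $o(\sigma\kappa)$.

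### 3. Dependence on the tumbling rate in 2D

We indicate the rate by a superscript. The elementary bound

$$\big|\partial_\lambda(\lambda e^{-\lambda t})\big|\le\frac4\lambda\cdot\frac\lambda2e^{-\lambda t/2}$$

implies, pointwise, that $|\partial_\lambda q^{(\lambda)}|\le Cq^{(\lambda/2)}/\lambda$ and $|\partial_\lambda u^{(\lambda)}|\le Cu^{(\lambda/2)}/\lambda$. By Eqs. (B2) and (B3), throughout the window,

$$|\partial_\lambda\langle q,u\rangle|\le\frac{Ca^2}L,\qquad \|\partial_\lambda u\|_*\le\frac{Ca\sqrt{\ln L}}L.\tag{B4}$$

The norm $\|\cdot\|_*$ also depends on $\lambda$. Since $M_t\ge0$, the same elementary bound gives

$$\big|\partial_\lambda\langle\chi,M^{(\lambda)}\chi\rangle\big|\le\frac4\lambda\langle\chi,M^{(\lambda/2)}\chi\rangle.$$

To compare the two rates, let $W_t$ be the contraction semigroup of the killed flow on positions and directions, and put $B=I-W_t$. Then $\langle\chi,B\chi\rangle=\langle\chi,M_t\chi\rangle$. Because $W_t$ is a contraction, both $\|B\chi\|^2$ and $\|B^*\chi\|^2$ are at most $2\langle\chi,B\chi\rangle$.

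The identity $I-W_{2t}=2B-B^2$ now gives $M_{2t}\le4M_t$, and hence $M^{(\lambda/2)}\le4M^{(\lambda)}$. Thus $\ln\langle\chi,M^{(\lambda)}\chi\rangle$ has Lipschitz constant $C/L$ in the window, uniformly in $\chi$. The same holds for $\ln\|u\|_*$ at fixed $u$.

Together with Eq. (B4) and $\|u\|_*^2\le Ca^2\ln L$, this shows that $\mathcal R$ has Lipschitz constant $Ca^2(\ln L)/L$, as used in Sec. II C.
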